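\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}

\begin{document}
\title[Filling quaternionic contact structures]{Filling quaternionic contact structures by a scalar Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Duchemin states that a real analytic quaternionic contact structure on a $7$-manifold bounds a germ of quaternionic-K\"ahler metric exactly when it is integrable, and that this germ is unique. We give a direct proof, which uses no twistor theory and no adapted connection on the boundary. Integrability means that the bundle of contact forms looks, at each point, like a null hypersurface in a hyperk\"ahler manifold. We construct this manifold by applying the Cauchy--Kovalevskaya theorem to one scalar equation, and we read off the quaternionic-K\"ahler metric from an explicit formula.
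\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the local problem of finding a quaternionic-K\"ahler metric with given conformal infinity. Its prototype is a theorem of LeBrun \cite{LeB82}, by which a real analytic conformal $3$-manifold bounds a germ of selfdual Einstein metric. In higher dimensions the model is quaternionic hyperbolic space, and the boundary carries one of the quaternionic contact structures introduced by Biquard \cite{Biq00}. Throughout, analytic means real analytic.

\begin{defi}
Let $H$ be a distribution of rank $4$ on a $7$-manifold $N$. A triple $\eta=(\eta_1,\eta_2,\eta_3)$ of $1$-forms with common kernel $H$ is \emph{admissible} if $d\eta_i|_H=g_H(I_i\cdot,\cdot)$, where $g_H$ is a positive definite metric on $H$ and the $I_i$ are complex structures with $I_1I_2=-I_2I_1=I_3$. If admissible triples exist near every point, $H$ is a \emph{quaternionic contact structure}. The metrics $g_H$ form a conformal class and are called compatible.
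\end{defi}

\begin{defi}\label{AHQK}
Let $M$ be an $8$-manifold with boundary $N$. A quaternionic-K\"ahler metric $g$ on the interior of $M$ is \emph{asymptotically hyperbolic} (AHQK), with \emph{conformal infinity} $H$, if in a collar of $N$ one has
$$g\sim g_0=\frac{d\rho^2+\eta_1^2+\eta_2^2+\eta_3^2}{\rho^2}+\frac{g_H}{\rho}\,,$$
that is, $|g-g_0|_{g_0}\to0$ at the boundary. Here $\rho\geq0$ is a defining function of $N$ and $\eta$ is any admissible triple with metric $g_H$. The metric is \emph{analytic with a pole of order $2$} if $M$ is analytic and $\rho^2g$ is analytic up to $N$ for local analytic defining functions $\rho$.
\end{defi}

Biquard solved the local problem for all analytic structures in dimension $4n+3\geq11$. In dimension $7$ there is an obstruction, which was found by Duchemin \cite{Duc06}.

\begin{defi}
The structure $H$ is \emph{integrable} if near each point there are an admissible triple $\eta$ and vector fields $R_1,R_2,R_3$ such that, for all $l$ and $m$,
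\begin{equation}\label{reeb}
\eta_l(R_m)=\delta_{lm}\,,\qquad (i_{R_l}d\eta_m+i_{R_m}d\eta_l)|_H=0\,.
\end{equation}
\end{defi}

Our purpose is to give a short proof of his main result, \cite[Theorem 1.1]{Duc06}.

\begin{thm}[Duchemin]\label{main}
An analytic quaternionic contact structure $H$ on $N^7$ is the conformal infinity of an AHQK metric, defined near $N$ and analytic with a pole of order $2$, if and only if it is integrable. Any two such metrics are isometric near $N$, by an analytic diffeomorphism equal to the identity on $N$.
\end{thm}

The proof in \cite{Duc06} builds an adapted connection on $N$ and computes its torsion and curvature, in order to show that a twistor space is an integrable CR manifold. It then calls on the construction of a holomorphic contact manifold with a family of rational curves \cite[Chapter III]{Biq00}, and on the inverse twistor transform \cite{LeB89}. The CR twistor space has since been described by parabolic geometry \cite{Alt11} and generalized \cite{MOP12}, but we know of no earlier proof which avoids the twistor transform.

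We replace all these steps by the following statement. Let $S^{11}\to N$ be the bundle of admissible triples, and let $\theta_1,\theta_2,\theta_3$ be its tautological $1$-forms.

\begin{thm}\label{cauchy}
Let $H$ be analytic and integrable. Near each of its points, $S$ is a hypersurface in an analytic hyperk\"ahler manifold of signature $(8,4)$ whose K\"ahler forms pull back to $d\theta_1,d\theta_2,d\theta_3$. The germ of this manifold is unique, up to an isomorphism equal to the identity on $S$.
\end{thm}

This is a nonsingular Cauchy problem. The form $d\theta_2+\ii\,d\theta_3$ embeds $S$ locally in $\C^6$, and it remains to find a K\"ahler potential whose complex Hessian $P$ is a symplectic matrix. We solve only the scalar equation
$$\tr P=\tr P^{-1}\,,$$
and the other equations then follow from the Jacobi identity. Besides the theorems of Frobenius and Cauchy--Kovalevskaya, the proof of Theorem \ref{main} quotes three standard facts on quaternionic-K\"ahler metrics, stated in \S\ref{facts}. It uses no result of \cite{Duc06} or \cite{Biq00}.

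Several ingredients come from earlier work. The hyperk\"ahler cone over a quaternionic-K\"ahler manifold is due to Swann \cite{Swa91}. The idea of trading a singular metric for a regular cone, and the normal form used in \S\ref{end}, are those of Fefferman and Graham \cite{FG12}. The closest works are \cite{GNW22} and \cite{Mar23}. Gover, Neusser and Willse start from a projective holonomy reduction to $Sp(p,q)$ and obtain from it an AHQK metric together with its boundary. Marugame starts from LeBrun's metrics in dimension $4$, shows that their cones extend across the boundary, and suggests a quaternionic contact analogue. Here we construct the cone from the boundary data alone. The structure equations of \S\ref{streq} can be found in \cite{IV10} and \cite{MS18}. The equation for the potential generalizes that of Pleba\'nski \cite{Ple75}, see \cite[\S2]{Bie99}, and the hyperk\"ahler Cauchy problem in dimension $4$ is treated in \cite{Bry10}. We have not seen the reduction to one scalar equation elsewhere.

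Section 2 translates integrability into linear algebra on $S$. In Section 3 we extend the cone over an AHQK manifold to the boundary, and deduce that integrability is necessary. Theorem \ref{cauchy} is proved in Section 4, and Section 5 completes the proof of Theorem \ref{main}.

\section{The bundle of contact forms}

In all formulas $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, the index $\alpha$ runs from $0$ to $3$, and $\ii=\sqrt{-1}$. For two triples of forms we write $(b\times\eta)_i=b_j\wedge\eta_k-b_k\wedge\eta_j$.

\subsection{Quaternionic triples}
A \emph{quaternionic triple} on a real vector space is a triple of $2$-forms $\omega_i=h(I_i\cdot,\cdot)$, where $h$ is a nondegenerate symmetric form of any signature, $I_i^2=-1$ and $I_iI_j=I_k$. The forms determine the $I_i$, and hence $h$, because
\begin{equation}\label{recover}
\omega_i(Y,Z)=\omega_j(I_kY,Z)=\omega_j(Y,I_kZ)\,.
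\end{equation}
If $(s,a)$ lies in $G=\R_{>0}\times SO(3)$, then $sa\omega$ is a quaternionic triple with metric $sh$. For a basis $e=(e_0,\dots,e_3)$ of $(\R^4)^*$, the forms
$$\Lambda_i(e)=e_0\wedge e_i+e_j\wedge e_k$$
are a quaternionic triple with metric $\sum e_\alpha^2$. Nonzero multiples and direct sums of quaternionic triples are again quaternionic triples. We write $\HH Y$ for the span of $Y,I_1Y,I_2Y,I_3Y$.

A manifold with a closed quaternionic triple is \emph{hyperk\"ahler}. The $(0,1)$-vectors of $I_i$ form the kernel of the closed form $\omega_j+\ii\omega_k$. Therefore $I_i$ is integrable, and this form is holomorphic symplectic for $I_i$.

\subsection{Structure equations}\label{streq}
If $\eta$ vanishes on $H$, then $d\eta|_H$ at a point depends only on the value of $\eta$ there. The values of the admissible triples form a principal $G$-bundle $\pi:S\to N$, which is analytic when $H$ is. An admissible triple $\eta$ gives fibre coordinates $(s,a)\in G$, in which the tautological forms are $\theta=sa\eta$. We put $E=s\partial_s$, and we define the Maurer--Cartan forms $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ by $da\,a^{-1}v=\zeta\times v$.

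\begin{prop}\label{pointwise}
Assume that $H$ is integrable. Let $V=TS\oplus\R$ and let $\theta_0:V\to\R$ be the projection. Locally, $V$ carries a smooth quaternionic triple $\omega$, with metric $h$ of signature $(8,4)$, such that
\begin{itemize}
\item[(i)] $\omega_i|_{TS}=d\theta_i$;
\item[(ii)] $h(E,\cdot)=\theta_0$, $\ h(I_iE,\cdot)|_{TS}=\theta_i$, and $\HH E=\ker\pi_*$;
\item[(iii)] at $p\in S$, the restriction of $h$ to $\pi_*^{-1}H$ is the pullback of the compatible metric defined by $p$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\eta$ and $R_l$ as in \eqref{reeb}, and extend tensors on $H$ by zero on the $R_l$. With $\sigma_i=d\eta_i|_H$ and $\gamma_{li}=i_{R_l}d\eta_i|_H$, we have
$$d\eta_i=\sigma_i+\sum_l\eta_l\wedge\gamma_{li}+\sum_lc_{il}\,\eta_{l+1}\wedge\eta_{l+2}$$
for some matrix $c$, indices being taken modulo $3$. Put $B=\frac12(\tr c)\,\mathrm{Id}-c^T$, so that $c=(\tr B)\,\mathrm{Id}-B^T$, and put $b_k=\gamma_{ji}+\sum_lB_{kl}\eta_l$. Since $\gamma_{li}=-\gamma_{il}$, the equation above becomes $d\eta=\sigma+b\times\eta$. Differentiating $\theta=sa\eta$ then gives
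$$d\theta=sa\sigma+\phi_0\wedge\theta+\phi\times\theta\,,\qquad\text{where}\quad\phi_0=ds/s\,,\quad\phi=\zeta+ab\,.$$
Extend these forms to $V$ by zero on $\R$. The $\theta_\alpha$, the $\phi_\alpha$ and a coframe of $H$ make up a basis of $V^*$, and
$$\omega_i:=d\theta_i+\theta_0\wedge\phi_i=(sa\sigma)_i+\tfrac12\Lambda_i(\phi+\theta)-\tfrac12\Lambda_i(\phi-\theta)\,.$$
This is a quaternionic triple with metric
$$h=s\,g_H+\sum_\alpha(\theta_\alpha\otimes\phi_\alpha+\phi_\alpha\otimes\theta_\alpha)\,.$$
We have $\phi_0(E)=1$, and the other elements of the basis vanish on $E$. Hence $h(E,\cdot)=\theta_0$ and $i_E\omega_i=\theta_i$. So $\HH E$ is spanned by the vectors $h$-dual to the $\theta_\alpha$, and these are vertical. The remaining assertions are visible on the formulas.
\end{proof}

\section{The cone over an AHQK manifold}

In this section we show that the hyperk\"ahler cone over an AHQK manifold is regular at infinity and has boundary $S$. The integrability of $H$ will follow by linear algebra.

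\subsection{Quaternionic-K\"ahler metrics}\label{facts}
A Riemannian metric $g$ in dimension $8$ is quaternionic-K\"ahler if there is a parallel subbundle $Q\subset\Lambda^2T^*$ which is locally spanned by quaternionic triples $w$ with metric $g$. We call these triples \emph{frames} of $Q$. The connection forms of a frame are defined by $\nabla w_i=A_k\otimes w_j-A_j\otimes w_k$. They satisfy, and are determined by,
\begin{equation}\label{ideal}
dw_i=A_k\wedge w_j-A_j\wedge w_k\,.
\end{equation}
Let $\mathcal R$ be the curvature operator on $2$-forms, normalized to be the identity on the unit sphere. We use the following classical facts.
\begin{itemize}
\item[(Q1)] If a quaternionic triple $w$ with positive definite metric $g$ satisfies \eqref{ideal} for some $1$-forms $A_i$, then $g$ is quaternionic-K\"ahler and $w$ spans $Q$. Indeed $\sum w_i\wedge w_i$ is closed and the $w_i$ generate a differential ideal, which is Swann's criterion \cite{Swa89,Swa91}.
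\item[(Q2)] A quaternionic-K\"ahler $8$-manifold has constant scalar curvature, and
$$dA_i+A_j\wedge A_k=-\tfrac{\scal}{32}\,w_i\,,\qquad\mathcal Rw_i=\tfrac{\scal}{16}\,w_i\,;$$
see \cite{Ish74} or \cite[14.39, 14.40]{Bes87}.
\item[(Q3)] In horospherical coordinates, the quaternionic hyperbolic plane with $\scal=-32$ has an orthonormal coframe $e=(e_0,\dots,e_3)$, $e'=(e'_0,\dots,e'_3)$ such that
\begin{equation}\label{model}
de_0=0\,,\qquad de_i=e_0\wedge e_i+\Lambda_i(e')\,,\qquad de'_\alpha=\tfrac12e_0\wedge e'_\alpha\,;
\end{equation}
see \cite[Chapter 4]{BTV95}. Its curvature operator equals $-2$ on $Q=\mathfrak{sp}(1)$, $-1$ on $\mathfrak{sp}(2)$, and $0$ on their orthogonal complement.
\end{itemize}
In this model, the triple $w_i^0=\Lambda_i(e)+\Lambda_i(e')=de_i+e_j\wedge e_k$ satisfies \eqref{ideal} with $A_i=e_i$. It is therefore a frame of $Q$, with connection forms $e_i$.

\subsection{Asymptotics of the connection}\label{asym}
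For brevity, we call \emph{filling} of $H$ an AHQK metric with conformal infinity $H$ which is analytic with a pole of order $2$. A quaternionic-K\"ahler metric is a filling if and only if, near each point of $N$,
\begin{equation}\label{form}
g=\frac{d\rho^2+\eta_1^2+\eta_2^2+\eta_3^2}{\rho^2}+\frac\kappa\rho\,,
\end{equation}
where the defining function $\rho$, the $1$-forms $\eta_i$ and the symmetric tensor $\kappa$ are analytic up to $N$, and $\eta|_{TN}$ is admissible with metric $\kappa|_H$.

To see this, note that a filling has the form \eqref{form} with smooth data. This form is preserved when $(\rho,\eta)$ is multiplied by a positive function, when $\eta$ is rotated, and when $\eta$ is changed by $O(\rho)$. So we may take $\rho$ analytic. Along $N$ the tensor $\rho^2g-d\rho^2$ is then analytic and nonnegative of rank $3$, so we may take $\eta$, and hence $\kappa$, analytic. Conversely, given \eqref{form}, choose a collar in which $\partial_\rho$ lies in the kernel of that tensor along $N$. We may then assume that $\eta$ is pulled back from $N$, and $|g-g_0|_{g_0}=O(\rho^{1/2})$.

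\begin{lm}\label{pole}
A filling has $\scal=-32$, and $Q=\ker(\mathcal R+2)$ near $N$. Near each point of $N$ there is a frame of $Q$ for which $\beta=\rho A$ is analytic up to the boundary and $\beta|_{TN}$ is admissible.
\end{lm}

\begin{proof}
Work in a local analytic collar $(\rho,x)$ as above. Choose analytic $1$-forms $\lambda_0,\dots,\lambda_3$ on $N$ with $d\eta_i=\Lambda_i(\lambda)$ on $H$. As in the complex hyperbolic case \cite{EMM91}, put $\rho=r^2$ and use the coframe
$$e_0=-d\rho/\rho\,,\qquad e_i=\eta_i/r^2\,,\qquad e'_\alpha=\lambda_\alpha/r\,.$$
Call a tensor \emph{regular} if its components in this coframe are analytic in $(r,x)$ across $r=0$, and call the components at $r=0$ its \emph{limit}. We note three things.
\begin{itemize}
\item By \eqref{form}, $g$ is regular and its limit is the identity matrix.
\item The differential of a regular function is regular with limit zero.
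\item The equations \eqref{model} hold up to regular forms with limit zero.
\end{itemize}
By the Koszul formula, the Levi-Civita connection forms in this coframe and the curvature are regular, and their limits are those of the model. In particular the constant $\scal$ equals $-32$.

By (Q3), the kernel of $\mathcal R+2$ at $r=0$ has dimension $3$ and is spanned by the $w_i^0$. By (Q2), for $r\neq0$ the kernel contains $Q$. So near $r=0$ it has constant dimension $3$, it equals $Q$ for $r\ne0$, and the orthogonal projection onto it is regular. Project the $w_i^0$ and apply the Gram--Schmidt process, keeping the norm $2$. We obtain a regular frame $w$ of $Q$ with limit $w^0$. Its connection forms $A_k=\frac14\langle\nabla w_i,w_j\rangle$ are regular and have the same limit $e_k$ as in the model. Thus
$$A_k-e_k=\sum_\alpha f_\alpha e_\alpha+\sum_\alpha f'_\alpha e'_\alpha\,,$$
with analytic coefficients vanishing at $r=0$. The involution $r\mapsto-r$ preserves $g$ and $w^0$, hence $w$ and $A$. It fixes $e$ and changes the sign of $e'$, so the $f_\alpha$ are even and the $f'_\alpha$ are odd. Therefore $f_\alpha/r^2$ and $f'_\alpha/r$ are analytic in $(\rho,x)$, and $A_k-\eta_k/\rho$ is analytic up to the boundary.
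\end{proof}

\subsection{Extension of the cone}
On a hyperk\"ahler manifold with a vector field $E$, we shall use the notation
\begin{equation}\label{notation}
u=-h(E,E)\,,\qquad\theta_0=h(E,\cdot)\,,\qquad\theta_i=i_E\omega_i\,.
\end{equation}

\begin{prop}\label{cone}
A filling $(M,g)$ determines an analytic principal $G$-bundle $\pi:X\to M$ with $\partial X=S$, and a hyperk\"ahler triple $\omega$ on $X$, analytic up to the boundary, which pulls back to $d\theta$ on $S$. The group $SO(3)$ acts by isometries. The generator $E$ of $\R_{>0}$ satisfies $\mathcal L_E\omega=\omega$ and $\HH E=\ker\pi_*$. The function $u$ is a defining function of $S$, $\theta_0=-du$, and
\begin{equation}\label{quotient}
\pi^*g=\frac{du^2+\theta_1^2+\theta_2^2+\theta_3^2}{u^2}+\frac hu\,.
\end{equation}
\end{prop}

\begin{proof}
Over the interior, $X$ is Swann's bundle: the product of the bundle of frames of $Q$ with a half-line $u>0$. Near the boundary, take $\rho$ and $w$ as in Lemma \ref{pole}, let $(s,a)\in G$ stand for the frame $aw$ and the value $u=s\rho$, and extend this trivialization to $\rho=0$. By (Q2),
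$$\rho^2w_i=\rho\,d\beta_i-d\rho\wedge\beta_i+\beta_j\wedge\beta_k\,,$$
and these three forms are analytic and independent up to the boundary. So two such frames differ by a rotation which is analytic up to the boundary, and the extended bundle does not depend on the choices.

The tautological frame $aw$ has connection forms $aA-\zeta$. Define
$$\theta_0=-du\,,\qquad(\theta_1,\theta_2,\theta_3)=u\,(aA-\zeta)=s\,(a\beta-\rho\zeta)\,,\qquad\omega_i=d\theta_i\,.$$
These forms are analytic up to $\partial X$. There the $\theta_i$ pull back to $sa\beta|_{TN}$, which identifies $\partial X$ with $S$ and the $\theta_i$ with its tautological forms. In the interior, (Q2) gives
$$\omega_i=u\,(aw)_i-u^{-1}\Lambda_i(\theta)\,.$$
This is a quaternionic triple with metric $h=u\,\pi^*g-u^{-1}\sum\theta_\alpha^2$. Since $\theta_0(E)=-u$ and $\theta_i(E)=0$, our definitions agree with \eqref{notation}, and all the stated identities hold in the interior.

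At points of $\partial X$ we have
$$\omega_i=(sa\,d\beta)_i+\frac{ds}s\wedge\theta_i+\theta_0\wedge\zeta_i+\zeta_j\wedge\theta_k+\theta_j\wedge\zeta_k\,.$$
At such a point the $\theta_\alpha$ come from four covectors on $M$ with common kernel $H$, and the first term comes from a $2$-form on $M$ which is nondegenerate on $H$. Hence $\omega_i^6\neq0$. By \eqref{recover}, the $I_i$ and $h$ extend analytically to $\partial X$, and the identities persist by continuity.
\end{proof}

\subsection{Integrability of the boundary}

\begin{prop}\label{necessary}
If $H$ has a filling, then \eqref{reeb} can be solved locally for every admissible triple $\eta$.
\end{prop}

\begin{proof}
Identify $N$ with the graph of $\eta$ in $S\subset X$, so that $\theta_i|_{TN}=\eta_i$ and $\omega_i|_{TN}=d\eta_i$. Since $H\cap\HH E=0$, there is a vector field $n$ along $N$ which is orthogonal to $H$ and to the $I_iE$, and has $h(E,n)=1$. Then $\theta_0(I_mn)=0$ and $\theta_l(I_mn)=\delta_{lm}$. So $I_mn$ lies in $TS=TN\oplus\HH E$, and its component $R_m\in TN$ satisfies $\eta_l(R_m)=\delta_{lm}$. A vector $Y\in H$ is annihilated by the $\theta_\alpha$, hence is orthogonal to $\HH E$. Therefore
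$$d\eta_l(R_m,Y)+d\eta_m(R_l,Y)=h\big((I_lI_m+I_mI_l)n,Y\big)=-2\delta_{lm}h(n,Y)=0\,,$$
which is \eqref{reeb}.
\end{proof}

\section{The hyperk\"ahler Cauchy problem}

This section contains the proof of Theorem \ref{cauchy}. The structure $H$ is analytic and integrable, and all objects are germs at a point $p\in S$.

\subsection{The complex structure}\label{complex}
Let $(V,\omega)$ be given by Proposition \ref{pointwise}. Since $TS$ is a real hyperplane in $V$, the natural map $TS\otimes\C\to(V,I_1)$ is onto. It pulls the complex symplectic form $\omega_2+\ii\omega_3$ back to $d\theta_2+\ii\,d\theta_3$. This closed form therefore has constant rank $6$ on $S$, and so does its holomorphic extension to the complexification $S^\C$.

Let $X$ be the local leaf space of its kernel in $S^\C$. This is a complex $6$-manifold with a holomorphic symplectic form $\Omega$. Along $S$, both $TX$ and $(V,I_1)$ are the quotient of $TS\otimes\C$ by the kernel of $d\theta_2+\ii\,d\theta_3$. Hence $S$ embeds in $X$ as an analytic real hypersurface, and
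$$TX|_S=(V,I_1)\,,\qquad\Omega=\omega_2+\ii\omega_3\ \text{ along }S\,.$$
We keep the name $I_1$ for the complex structure of $X$.

Choose Darboux coordinates, so that $\Omega=\frac12\sum\eps_{ab}\,dz_a\wedge dz_b$, where $\eps$ is the standard symplectic matrix: it is real and $\eps^T=\eps^{-1}=-\eps$. Let $P$ be an invertible Hermitian matrix. The $(1,1)$-form $\frac\ii2\sum P_{ab}\,dz_a\wedge d\bar z_b$ has metric $h(Y,Z)=\operatorname{Re}(Y^TP\bar Z)$. If we set $JY=-\bar P^{-1}\eps\bar Y$, then
$$\operatorname{Re}\Omega=h(J\cdot,\cdot)\,,\qquad\operatorname{Im}\Omega=h(I_1J\cdot,\cdot)\,.$$
The three forms are thus a quaternionic triple if and only if $J^2=-1$, which means that
\begin{equation}\label{symp}
\Psi:=\bar P\eps P-\eps=0\,.
\end{equation}
As $\bar P=P^T$, the matrix $\Psi$ is skew-symmetric, and
\begin{equation}\label{trace}
\tr(\eps^{-1}\Psi P^{-1})=\tr P-\tr P^{-1}\,.
\end{equation}

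\subsection{Existence}
For a real function $\mu$ put $d^c\mu=-d\mu\circ I_1$. The matrix of $dd^c\mu$ is $P_{ab}=4\,\partial^2\mu/\partial z_a\partial\bar z_b$.

If $t$ is an analytic defining function of $S$, then $dt=\lambda\theta_0$ along $S$ for some function $\lambda$, and $d^ct|_{TS}=\lambda\theta_1$ by Proposition \ref{pointwise}(ii). So $\lambda$ is analytic, and we rescale $t$ to have $d^ct|_{TS}=\theta_1$. Let $\xi\neq0$ be the column vector with entries $\partial t/\partial z_a$.

\begin{lm}\label{CK}
There is an analytic real function $\mu$ on $X$ such that $\tr P=\tr P^{-1}$, and such that $dd^c\mu=\omega_1$ on $TX|_S$.
\end{lm}

\begin{proof}
Along $S$, the $(1,1)$-form $\omega_1-dd^ct$ vanishes on $TS$. It is therefore equal to $\tau\,dt\wedge d^ct$, for a continuous function $\tau$ on $S$. Complete $t$ to a system of real analytic coordinates, and prescribe the Cauchy data $\mu=t+O(t^2)$. Along $S$ we then have
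$$dd^c\mu=dd^ct+\mu_{tt}\,dt\wedge d^ct\,.$$
The value $\mu_{tt}=\tau$ gives $\omega_1$, whose matrix satisfies \eqref{symp}. By \eqref{trace}, this value solves the equation $\tr P=\tr P^{-1}$ at each point of $S$.

The derivative $\mu_{tt}$ enters $P$ through the term $4\mu_{tt}\,\xi\bar\xi^T$, so
$$\frac{\partial}{\partial\mu_{tt}}\big(\tr P-\tr P^{-1}\big)=4\big(|\xi|^2+|P^{-1}\xi|^2\big)>0\,.$$
By the implicit function theorem, near the given $2$-jet at $p$ the equation expresses $\mu_{tt}$ as an analytic function of the point and of the other derivatives of order at most $2$. The Cauchy--Kovalevskaya theorem gives an analytic solution. It has $\mu_{tt}=\tau$ on $S$, by the uniqueness in the implicit function theorem.
\end{proof}

\begin{lm}\label{jacobi}
This function satisfies $\Psi=0$.
\end{lm}

\begin{proof}
We know that $\Psi$ vanishes on $S$. Suppose that it is not identically zero, and write $\Psi=t^m\psi$, with $m\geq1$ and $\psi$ analytic and not identically zero on $S$.

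Consider the Poisson bracket $\{f,f'\}=\sum\eps_{ab}\,(\partial f/\partial z_a)(\partial f'/\partial z_b)$ on smooth complex functions, and put $f_b=4\,\partial\mu/\partial\bar z_b$. Then $\Psi_{bc}=\{f_b,f_c\}-\eps_{bc}$, and the Jacobi identity reads
$$\{f_a,\Psi_{bc}\}+\{f_b,\Psi_{ca}\}+\{f_c,\Psi_{ab}\}=0\,.$$
We also have the algebraic identity $\Psi\eps\bar P=\bar P\eps\bar\Psi$, both sides being equal to $\bar P\eps P\eps\bar P+\bar P$. The terms of lowest order in $t$ in these two identities give, on $S$,
$$v\wedge\psi=0\,,\qquad\psi\eps\bar P=\bar P\eps\bar\psi\,,\qquad\text{where}\quad v=(\{f_a,t\})_a=\bar P\eps\xi\neq0\,.$$

Fix a point of $S$ where $\psi\neq0$. By the first relation, the image of $\psi$ is a complex plane containing $v$. By the second, this plane is stable under the antilinear map $y\mapsto\bar P\eps\bar y$. Since \eqref{symp} holds at our point, this map has square $-1$ and sends $v$ to $-\bar\xi$. So $v$ and $\bar\xi$ are independent and span the plane, and
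$$\psi=c\,(v\bar\xi^T-\bar\xi v^T)\quad\text{with }c\neq0\,.$$
Now $\tr(\eps^{-1}\psi P^{-1})=0$, by \eqref{trace} and the scalar equation. On the other hand $\eps^{-1}v=P^{-1}\xi$ and $v^TP^{-1}\eps^{-1}=-\xi^T$, so that
$$\tr(\eps^{-1}\psi P^{-1})=c\,\big(|P^{-1}\xi|^2+|\xi|^2\big)\neq0\,.$$
This is a contradiction.
\end{proof}

Thus $(dd^c\mu,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ is a hyperk\"ahler triple on $X$. Along $S$ it is the triple of Proposition \ref{pointwise}, and we denote it again by $\omega$. This proves the existence part of Theorem \ref{cauchy}.

\subsection{Uniqueness}

\begin{lm}\label{vanish}
Let $\gamma$ be a closed analytic $2$-form on $X$ with $\gamma|_{TS}=0$. Suppose that $\gamma(I_l\cdot,\cdot)=\gamma(\cdot,C_l\cdot)$ for $l=1$ and $l=3$, where the $C_l$ are analytic fields of endomorphisms. Then $\gamma=0$.
\end{lm}

\begin{proof}
Otherwise $\gamma=t^m\gamma'$, with $m\geq0$ and $\gamma'$ not identically zero on $TX|_S$. Along $S$ we have $dt\wedge\gamma'=0$: this is the hypothesis $\gamma|_{TS}=0$ if $m=0$, and it follows from $d\gamma=0$ if $m\geq1$. So $\gamma'$ has rank at most $2$ there. But its kernel is stable under $I_1$ and $I_3$, so its rank is a multiple of $4$. Hence $\gamma'$ vanishes along $S$, a contradiction.
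\end{proof}

\begin{lm}\label{same}
If $(\omega_1',\omega_2,\omega_3)$ is an analytic hyperk\"ahler triple on $X$ and $\omega_1'|_{TS}=d\theta_1$, then $\omega_1'=\omega_1$.
\end{lm}

\begin{proof}
Put $\gamma=\omega_1'-\omega_1$. The two triples have the same $I_1$, so $\gamma(I_1Y,Z)=-\gamma(Y,I_1Z)$. By \eqref{recover},
$$\gamma(I_3Y,Z)=\omega_2(I_3Y,I_3'Z)+\omega_2(Y,Z)=-\gamma(Y,I_3'Z)\,.$$
Lemma \ref{vanish} applies.
\end{proof}

Now let $(X',\omega')$ be any analytic hyperk\"ahler manifold containing $S$ as a hypersurface, with $\omega'|_{TS}=d\theta$. The inclusion of $S$ extends to a holomorphic map $S^\C\to(X',I_1')$. This map is a submersion, and it pulls $\omega_2'+\ii\omega_3'$ back to $d\theta_2+\ii\,d\theta_3$. Its fibres are therefore the leaves of \S\ref{complex}, and it identifies $(X',\omega_2'+\ii\omega_3')$ with $(X,\Omega)$ by a map equal to the identity on $S$. By Lemma \ref{same}, $\omega_1'=\omega_1$. Theorem \ref{cauchy} is proved. \qed

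\section{Construction of the metric}

We first obtain a local filling from the germ $(X,\omega)$ of Section 4, and then show that local fillings fit together.

\subsection{The homothety}
The vector field $E$ on $S$ satisfies $\mathcal L_E\theta=\theta$. Its extension to $S^\C$ therefore descends to the leaf space $X$, where its flow extends the dilations of $S$ and $\mathcal L_E\Omega=\Omega$. Define $u$ and the $\theta_\alpha$ on $X$ by \eqref{notation}. By Proposition \ref{pointwise}(ii), the $\theta_i$ pull back to the tautological forms of $S$, the kernel of $\theta_0$ along $S$ is $TS$, and $u$ vanishes on $S$.

\begin{lm}\label{homothety}
We have $d\theta_i=\omega_i$ and $\theta_0=-du$.
\end{lm}

\begin{proof}
If $\Phi_\tau$ is the flow of $E$, Lemma \ref{same} gives $e^{-\tau}\Phi_\tau^*\omega=\omega$ for small $\tau$. Hence $d\theta_i=\mathcal L_E\omega_i=\omega_i$, and $\mathcal L_Eh=h$.

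For each $l$ we have $\theta_l=-\theta_0\circ I_l$, so the $(0,1)$-parts of $\theta_l$ and $\theta_0$ for $I_l$ differ by a constant factor. Since $I_l$ is integrable and $d\theta_l$ is of type $(1,1)$ for $I_l$, the form $d\theta_0$ is also of type $(1,1)$ for $I_l$. It vanishes on $TS$, so $d\theta_0=0$ by Lemma \ref{vanish}. Finally, $\theta_0=\mathcal L_E\theta_0=d(\theta_0(E))=-du$.
\end{proof}

\subsection{Local fillings}

\begin{prop}\label{local}
If $H$ is analytic and integrable, every point of $N$ has a neighbourhood which admits a filling.
\end{prop}

\begin{proof}
Take $p\in S$ above the given point. By Lemma \ref{homothety}, $u$ is a defining function of $S$ in $X$. On the side $u>0$, put $A_i=\theta_i/u$ and
$$w_i=dA_i+A_j\wedge A_k=\frac{\Lambda_i(\theta)}{u^2}+\frac{\omega_i}u\,,\qquad g=\frac{du^2+\theta_1^2+\theta_2^2+\theta_3^2}{u^2}+\frac hu\,.$$
On the negative definite subspace $\HH E$ we have $h=-u^{-1}\sum\theta_\alpha^2$ and $\omega_i=-u^{-1}\Lambda_i(\theta)$. On its orthogonal complement, $h$ is positive definite and the $\theta_\alpha$ vanish. So $w$ is a quaternionic triple on $TX/\HH E$, with positive definite metric $g$. Differentiating the definition of $w$ gives \eqref{ideal}.

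Choose a small analytic $8$-dimensional submanifold through $p$, transverse to $\HH E$, and let $M$ be the part of it where $u\geq0$. By (Q1), the restriction of $g$ to the interior of $M$ is quaternionic-K\"ahler. Since $\HH E=\ker\pi_*$ along $S$, the submanifold is transverse to $S$ and $\partial M$ is a local section of $S\to N$. We identify $\partial M$ with an open subset of $N$. Then $g|_M$ has the form \eqref{form}, with $\rho=u|_M$, $\eta_i=\theta_i|_M$ and $\kappa=h|_M$. The condition on $\kappa|_H$ is Proposition \ref{pointwise}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Integrability is necessary by Proposition \ref{necessary}. Assume from now on that $H$ is integrable. Fix a smooth compatible metric $g_H$ on the whole of $N$, and let $S_1\subset S$ be the $SO(3)$-bundle of admissible triples with this metric.

This choice gives every filling $(M,g)$ a preferred collar. Let $X$ be its cone, as in Proposition \ref{cone}. The plane $(TS_1)^\perp$ contains the null vector $E$, and $du=-h(E,\cdot)$ is not zero on this plane because $E\notin TS_1$. So the plane contains exactly one null vector $n$ with $du(n)=1$. Put
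$$c(x,t)=\pi\big(\exp_p(tn)\big)\,,\qquad p\in S_1\,,\quad\pi(p)=x\,.$$
This does not depend on $p$, since $SO(3)$ acts by isometries. The map $c$ is the identity on $N$ and $\partial_tc$ points inwards. It is thus a smooth diffeomorphism from a neighbourhood of $N\times\{0\}$ in $N\times[0,\infty)$ onto a neighbourhood of $N$ in $M$.

\smallskip
\emph{Uniqueness.} Let $M$ and $M'$ be two fillings, with cones $X,X'$ and collars $c,c'$, and let $p\in S_1$. The cones extend analytically across $S$ near $p$. So Theorem \ref{cauchy} gives a germ of isomorphism $f:X\to X'$ at $p$, equal to the identity on $S$. The fields $f_*E$ and $E'$ are holomorphic and agree on the real hypersurface $S$, so they are equal. Hence $f$ preserves $u$, the vertical distribution $\HH E$, and the right-hand side of \eqref{quotient}. It therefore descends to a germ of analytic isometry $M\to M'$. Since $f$ also preserves $n$ and geodesics, this germ is that of $c'\circ c^{-1}$. As $p$ is arbitrary, $c'\circ c^{-1}$ is an analytic isometry on a neighbourhood of all of $N$.

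\smallskip
\emph{Existence.} By Proposition \ref{local}, $N$ has a locally finite cover by open sets $N_\nu$ which admit fillings. Choose an open cover $(N_\nu')$ with $\overline{N_\nu'}\subset N_\nu$. Use the preferred collars to transport the analytic structure, the metric and the bundle $Q=\ker(\mathcal R+2)$ of each filling to a neighbourhood of $N_\nu\times\{0\}$ in $N_\nu\times[0,\infty)$.

Let $x\in N$. By the uniqueness argument, the finitely many structures with $x\in N_\nu$ coincide on an open neighbourhood $W_x$ of $(x,0)$. Shrink $W_x$ so that it meets $N_\nu'\times[0,\infty)$ only for these $\nu$. Let $M=\bigcup_xW_x$, and give $M\cap(N_\nu'\times[0,\infty))$ the structure of index $\nu$. These structures agree on overlaps, and they define a filling of $(N,H)$. \qed

\subsection{Concluding remarks}
The dimension plays no role in Section 4, and elsewhere it affects only numerical constants. When $\dim N=4n+3\geq11$, the equations \eqref{reeb} always have a solution \cite[Chapter II]{Biq00}, so the same argument applies to Biquard's theorem.

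We have only considered fillings near the boundary. The complete metrics on the $8$-ball obtained in \cite{Duc06} require further arguments, which we do not revisit.

\end{document}
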